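\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\Ha}{{\mathord{\mathbb H}}}
\newcommand{\Sp}{{\mathord{\mathbb S}}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fractional Hardy inequalities and the cross ratio]{Hardy inequalities for fractional integrals and the cross ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\medskip
{\sl We give a short, self-contained proof of the sharp fractional Hardy inequality of Loss and Sloane on general domains. In polar coordinates with a cross ratio as the radial variable, the inequality follows from completing a square and the concavity of $t^{\alpha-1}$. The constant is shown to be optimal on every convex domain by dominated convergence.}

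\section{Introduction}

The purpose of this note is to give a direct proof of a theorem of Loss and Sloane \cite{LS} on the quadratic form
$$
\E_\Omega(f)=\frac12\int_{\Omega\times\Omega}\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,dx\,dy\ .
$$
Throughout, $n\ge1$ and $1<\alpha<2$. For the half-space $\Ha^n=\{x\in\R^n: x_n>0\}$, Bogdan and Dyda \cite{BD} found that the best constant in
\begin{equation}\label{halfspace}
\E_{\Ha^n}(f)\ge\kappa_{n,\alpha}\int_{\Ha^n}\frac{|f(x)|^2}{x_n^\alpha}\,dx\ ,\qquad f\in C_c^\infty(\Ha^n)\ ,
\end{equation}
is
\begin{equation}\label{kappa}
\kappa_{n,\alpha}=\pi^{\frac{n-1}2}\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{n+\alpha}2)}\,\frac1\alpha
\left[\frac{2^{1-\alpha}}{\sqrt\pi}\,\Gamma\Big(\frac{2-\alpha}2\Big)\Gamma\Big(\frac{1+\alpha}2\Big)-1\right] .
\end{equation}
They asked whether the same constant serves for every convex domain, with $x_n$ replaced by the distance $d_\Omega(x)$ to the boundary. Loss and Sloane showed that it does, by means of a stronger inequality valid on arbitrary domains.

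Their proof starts from (\ref{halfspace}) on the half-line. They show that $\E_\R$ is invariant under a weighted inversion, use this to pass to intervals and then to open subsets of $\R$, and finally decompose $\E_\Omega$ into an integral over lines. The shortest earlier proof known to us is that of Dyda \cite{Dyda}. It keeps the decomposition into lines, but treats the interval by computing the regional fractional Laplacian of $(1-x^2)^{(\alpha-1)/2}$, through a M\"obius substitution and the evaluation of principal value integrals. For optimality, both papers refer to the trial functions of \cite{BD}, whose energy is estimated there by splitting it into six integrals. Extensions of the theorem can be found in \cite{DF,KL,DK,DT}.

The statement requires some notation from \cite{LS}, which goes back in part to Davies \cite{Davies}. For a domain $\Omega\subset\R^n$, a point $x\in\Omega$ and $w\in\Sp^{n-1}$, let
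$$
d_{w,\Omega}(x)=\inf\{|t|:x+tw\notin\Omega\}\ ,\qquad
\delta_{w,\Omega}(x)=\sup\{|t|:x+tw\in\Omega\}\ .
$$
With the convention $1/\infty=0$, put
$$
\frac1{M_\alpha(x)^\alpha}=\frac1{c_{n,\alpha}}\int_{\Sp^{n-1}}\left[\frac1{d_{w,\Omega}(x)}+\frac1{\delta_{w,\Omega}(x)}\right]^\alpha dw\ ,
$$
where
\begin{equation}\label{sphere}
c_{n,\alpha}=\int_{\Sp^{n-1}}|w_n|^\alpha\,dw=2\pi^{\frac{n-1}2}\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{n+\alpha}2)}\ .
\end{equation}
The last equality comes from integrating $|x_n|^\alpha e^{-|x|^2}$ in Cartesian and in polar coordinates. On $\Sp^0$ we use counting measure.

Suppose now that $\Omega$ is convex with non-empty boundary, and let $P$ be a supporting hyperplane through a boundary point nearest to $x$. Let $D_P\in(0,\infty]$ be the width of the thinnest slab that contains $\Omega$ and has $P$ as a face, and let $D_\Omega(x)$ be the infimum of $D_P$ over all such $P$. Then
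\begin{equation}\label{slab}
\frac1{M_\alpha(x)^\alpha}\ge\left[\frac1{d_\Omega(x)}+\frac1{D_\Omega(x)-d_\Omega(x)}\right]^\alpha .
\end{equation}
We recall the argument from \cite{LS}. Write $d=d_\Omega(x)$ and let $\nu$ be a unit normal to $P$. The slab contains the open ball of radius $d$ about $x$, so its faces lie at distances $d$ and $D_P-d\ge d$ from $x$. If $w\cdot\nu\neq0$, it follows that
$$
d_{w,\Omega}(x)\le \frac{d}{|w\cdot\nu|}\ ,\qquad \delta_{w,\Omega}(x)\le\frac{D_P-d}{|w\cdot\nu|}\ .
$$
Integration over $w$ gives (\ref{slab}) with $D_P$ in place of $D_\Omega(x)$, and we take the supremum over $P$.

The following is Theorem 1.1 of \cite{LS}.

\begin{theorem}[Loss and Sloane]\label{main}
Let $1<\alpha<2$, let $\Omega\subset\R^n$ be a domain with non-empty boundary, and let $f\in C_c^\infty(\Omega)$. Then
\begin{equation}\label{general}
\E_\Omega(f)\ge\kappa_{n,\alpha}\int_\Omega\frac{|f(x)|^2}{M_\alpha(x)^\alpha}\,dx\ .
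\end{equation}
If $\Omega$ is convex, then
\begin{equation}\label{convex}
\E_\Omega(f)\ge\kappa_{n,\alpha}\int_\Omega|f(x)|^2\left[\frac1{d_\Omega(x)}+\frac1{D_\Omega(x)-d_\Omega(x)}\right]^\alpha dx\ ,
\end{equation}
and for each convex $\Omega$ the constant $\kappa_{n,\alpha}$ is optimal in both inequalities.
\end{theorem}

Our proof works directly in $\R^n$. It needs no half-line inequality, no inversion lemma, no decomposition of $\E_\Omega$ into lines and no evaluation of a singular integral. The new step is to use a cross ratio as the radial variable. The contributions of two opposite directions then add up, for each value of that variable, to at least a perfect square, and the sharp constant is the integral of this square.

The other ingredients have a history. Averaging over directions is due to Davies \cite{Davies}, and to Loss and Sloane in the fractional case. The two-point inequality (\ref{twopoint}) is the one behind the ground state representation, see \cite{BD,FS}. On each chord we apply it with Dyda's ground state \cite{Dyda}, and our substitution is a form of the M\"obius symmetry used in \cite{LS,Dyda}. As in \cite{BD}, our trial functions are cut-offs of $x_n^{(\alpha-1)/2}$. Moving them into $\Omega$ by scaling is the method of \cite{MMP}, suggested for this problem in \cite{LS} and carried out for $C^{1,1}$ sets in \cite{DT}.

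In the next section we prove the inequality, then identify the constant, and last show that it is optimal. No result from the papers above is assumed. We do not treat the $L^p$ variant that is also given in \cite{LS}.

\section{The problem on a chord}

Set
$$
\gamma=\frac{\alpha-1}2\in\Big(0,\frac12\Big)\ ,\qquad k=\int_0^\infty\big((v+1)^\gamma-v^\gamma\big)^2\,dv\ .
$$
The integrand is $O(v^{2\gamma-2})$ at infinity, so $k$ is finite. Let $\Omega$ be a bounded open set. For $x\in\Omega$ and $w\in\Sp^{n-1}$, let $(-a,b)$ be the component of $\{t\in\R:x+tw\in\Omega\}$ that contains $0$. Thus $a$ and $b$ are the distances from $x$ to the two ends of the chord through $x$ in the direction $w$. They are lower semicontinuous, hence measurable, functions of $(x,w)$. Theorem \ref{main} rests on the following estimate.

\begin{theorem}\label{chord}
If $\Omega\subset\R^n$ is open and bounded and $f\in C_c^\infty(\Omega)$, then
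$$
\E_\Omega(f)\ge\frac k2\int_\Omega|f(x)|^2\int_{\Sp^{n-1}}\Big(\frac1a+\frac1b\Big)^\alpha dw\,dx\ .
$$
\end{theorem}

We keep only the set $G$ of pairs $(x,y)$ with $x\ne y$ that are joined by a segment in $\Omega$. For such a pair write $y=x+rw$ with $0<r<b$, and define
$$
v(x,y)=\frac{a(b-r)}{r(a+b)}\ ,\qquad q(x,y)=\frac{(a+r)(b-r)}{ab}\ .
$$
The number $v$ is a cross ratio of $x$, $y$ and the ends of their chord.

\begin{lemma}[The cross ratio as radial variable]\label{cross}
We have $v(y,x)=v(x,y)$ and $q(y,x)=1/q(x,y)$. For fixed $x$ and $w$, put $W=1/a+1/b$ and $\theta=a/(a+b)$. Then $1/r=W(v+\theta)$, and for every $N>0$
\begin{equation}\label{radial}
\int_{\{0<r<b\,:\ v<N\}}\frac{1-q^\gamma}{r^{1+\alpha}}\,dr
=W^\alpha\int_0^N\big[(v+\theta)^{2\gamma}-v^\gamma(v+1)^\gamma\big]\,dv\ .
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ keeps $r$ and replaces $(a,b)$ by $(b-r,a+r)$. This gives the two symmetries. Next,
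$$
v+1=\frac{b(a+r)}{r(a+b)}\ ,\qquad v+\theta=\frac{ab}{r(a+b)}=\frac1{rW}\ .
$$
Hence $q=v(v+1)/(v+\theta)^2$. Moreover, $r\mapsto v$ is a decreasing bijection of $(0,b)$ onto $(0,\infty)$ with $r^{-1-\alpha}|dr|=W^\alpha(v+\theta)^{2\gamma}|dv|$. This is (\ref{radial}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{chord}]
Since $2|f(x)f(y)|\le q^\gamma|f(x)|^2+q^{-\gamma}|f(y)|^2$,
\begin{equation}\label{twopoint}
|f(x)-f(y)|^2\ge(1-q^\gamma)|f(x)|^2+(1-q^{-\gamma})|f(y)|^2\ .
\end{equation}
Integrate this against $\frac12|x-y|^{-n-\alpha}$ over the symmetric set $\{(x,y)\in G:v<N\}$. The first term on the right is absolutely integrable there: if $x\in\supp f$, then $a,b\ge\rho:=\dist(\supp f,\partial\Omega)$, so that $1/r\le2(N+1)/\rho$ and $q\le1+\diam\Omega/\rho$. Exchanging $x$ and $y$ turns the first term into the second, so the two have the same integral. Polar coordinates about $x$ and (\ref{radial}) now give
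$$
\E_\Omega(f)\ge\int_\Omega|f(x)|^2\int_{\Sp^{n-1}}W^\alpha\int_0^N\big[(v+\theta)^{2\gamma}-v^\gamma(v+1)^\gamma\big]\,dv\,dw\,dx\ .
$$
The reflection $w\to-w$ fixes $W$ and replaces $\theta$ by $1-\theta$. We may therefore replace the bracket by
\begin{equation}\label{square}
\frac{(v+\theta)^{2\gamma}+(v+1-\theta)^{2\gamma}}2-v^\gamma(v+1)^\gamma\ .
\end{equation}
As $0<2\gamma<1$, this is a concave function of $\theta\in[0,1]$. At both endpoints it equals $\frac12((v+1)^\gamma-v^\gamma)^2$, so it is bounded below by that value. Let $N\to\infty$.
\end{proof}

The integral $k$ is familiar from the normalization of fractional Brownian motion \cite{MVN}. We evaluate it for completeness.

\begin{lemma}[Value of the constant]\label{constant}
We have $\frac12\,k\,c_{n,\alpha}=\kappa_{n,\alpha}$.
\end{lemma}

\begin{proof}
The function $h(v)=(v+1)^\gamma-v^\gamma$ satisfies $(v+1)h'=\gamma h-\gamma v^{\gamma-1}$ and $vh'=\gamma h-\gamma(v+1)^{\gamma-1}$. Therefore
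$$
\big[(v+1)h^2+v^\gamma h\big]'=\alpha h^2-\gamma\,\big(v(v+1)\big)^{\gamma-1}\ .
$$
The bracket equals $1$ at $v=0$ and is $O(v^{2\gamma-1})$ at infinity. Integrating, and substituting $t=(2v+1)^{-2}$, we find
\begin{align*}
\alpha k+1&=\gamma\int_0^\infty\big(v(v+1)\big)^{\gamma-1}dv
=\frac\gamma{4^{\gamma}}\int_0^1(1-t)^{\gamma-1}t^{-\gamma-\frac12}\,dt\\
&=\frac{2^{1-\alpha}}{\sqrt\pi}\,\Gamma\Big(\frac{2-\alpha}2\Big)\Gamma\Big(\frac{1+\alpha}2\Big)\ .
\end{align*}
Compare with (\ref{kappa}) and (\ref{sphere}).
\end{proof}

\begin{lemma}[Trial functions]\label{trial}
There are $f_\varepsilon\in C_c^\infty(\Ha^n)$, $0<\varepsilon\le1$, such that $\int_{\Ha^n}|f_\varepsilon|^2x_n^{-\alpha}\,dx=1$ and $\E_{\Ha^n}(f_\varepsilon)\to\kappa_{n,\alpha}$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Write $x=(x',x_n)$ and $U=\R^{n-1}\times(-\infty,0)$, and let $\|\cdot\|$ be the norm of $L^2(U)$. Fix $\psi\in C_c^\infty(U)$ with $\|\psi\|=1$, extend it by zero, and put
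$$
f_\varepsilon(x)=\sqrt\varepsilon\,x_n^\gamma\,\psi(x',\varepsilon\log x_n)\ .
$$
The substitution $t=\varepsilon\log x_n$ gives the normalization. By symmetry, $\E_{\Ha^n}$ is the integral over $y_n>x_n$ without the factor $\frac12$. There we write $y=x+x_nz$ with $z\in\Ha^n$, and the same substitution gives
$$
\E_{\Ha^n}(f_\varepsilon)=\int_{\Ha^n}\big\|(1+z_n)^\gamma\,\psi\circ T-\psi\big\|^2\,\frac{dz}{|z|^{n+\alpha}}\ ,
$$
where
$$
T(x',t)=\big(x'+e^{t/\varepsilon}z',\ t+\varepsilon\log(1+z_n)\big)\ .
$$
(Both $\psi$ and $\psi\circ T$ vanish for $t\ge0$.)

On $U$ the map $T$ moves points by at most $|z|$, and it tends pointwise to the identity as $\varepsilon\to0$. Since $\psi$ is Lipschitz with compact support, $\|\psi\circ T-\psi\|$ tends to $0$ for each $z$, and is at most $C|z|$ for $|z|\le1$. Also $\|\psi\circ T\|\le1$, because $T$ preserves Lebesgue measure. The squared norm in the integral thus tends to $((1+z_n)^\gamma-1)^2$ and is at most $C\min\{|z|^2,|z|^{\alpha-1}\}$, with $C$ independent of $\varepsilon$. By dominated convergence,
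$$
\lim_{\varepsilon\to0}\E_{\Ha^n}(f_\varepsilon)=\int_{\Ha^n}\frac{((1+z_n)^\gamma-1)^2}{|z|^{n+\alpha}}\,dz
=k\int_{\Sp^{n-1}\cap\Ha^n}w_n^\alpha\,dw=\kappa_{n,\alpha}\ .
$$
Here we set $z=rw$ and $v=1/(rw_n)$, and used Lemma \ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{chord} to $\Omega\cap B$, where $B$ is an open ball containing $\supp f$. The chords of this set satisfy $\min\{a,b\}\le d_{w,\Omega}(x)$ and $\max\{a,b\}\le\delta_{w,\Omega}(x)$. Since $\E_\Omega(f)\ge\E_{\Omega\cap B}(f)$, Lemma \ref{constant} gives (\ref{general}). Then (\ref{slab}) gives (\ref{convex}).

For optimality, let $\Omega$ be convex, and suppose that (\ref{general}) or (\ref{convex}) holds with a constant $K>0$ in place of $\kappa_{n,\alpha}$. By (\ref{slab}), both weights are at least $d_\Omega^{-\alpha}$. Choose a point of $\Omega$ and a boundary point nearest to it, and take coordinates in which they are $Re_n$, with $R>0$, and $0$. Then $\Omega$ contains the ball $\{|x|^2<2Rx_n\}$. A supporting hyperplane at $0$ misses this ball, so it is $\{x_n=0\}$. Hence $\Omega\subset\Ha^n$ and $d_\Omega(x)\le x_n$.

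Fix $\varepsilon$. For small $\lambda>0$ the function $g(x)=f_\varepsilon(x/\lambda)$ is supported in the ball, and so
$$
K\lambda^{n-\alpha}=K\int_{\Ha^n}\frac{|g|^2}{x_n^\alpha}\,dx\le K\int_\Omega\frac{|g|^2}{d_\Omega^\alpha}\,dx
\le\E_\Omega(g)\le\E_{\Ha^n}(g)=\lambda^{n-\alpha}\E_{\Ha^n}(f_\varepsilon)\ .
$$
Cancelling $\lambda^{n-\alpha}$ and letting $\varepsilon\to0$, we obtain $K\le\kappa_{n,\alpha}$ from Lemma \ref{trial}.
\end{proof}

\end{document}
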